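\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\Im{\mathop{\mathrm{Im}}}
\title{Stieltjes systems and solutions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $P$ be a polynomial of degree $d\geq 0$. By a solution of
\begin{equation}\label{DE}
w''+Pw=0
\end{equation}
we mean an entire function $w\not\equiv 0$ which satisfies this equation.
Hellerstein and Rossi \cite[Probl.~2.71]{HL} asked for which $P$ some
solution has infinitely many zeros, all of them real.

Trigonometric functions and the Airy function give examples with $d=0$
and $d=1$. Allowing finitely many non-real zeros, Titchmarsh and Gundersen
found examples with $d=4$, see \cite{G1}, and Shin \cite{Sh} found examples
with $d=3$. Gundersen \cite{G2} showed that there are none with
$d\equiv 2\pmod 4$. Eremenko and Merenkov \cite{EM} proved that every other
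degree occurs. Later Eremenko and Gabrielov \cite{EG} parametrized all
examples of degrees $3$ and $4$.

We give short elementary proofs of the two theorems of \cite{EM},
in the following form.
\vspace{.1in}

\noindent
{\bf Theorem 1} {\em (a) Let $d>0$ be even and let $n\geq 0$ be an integer.
Then for some real polynomial $P$ of degree $d$, equation $(\ref{DE})$ has
a solution with exactly $n$ zeros, all of them real.
\newline
(b) Let $d\geq 0$ be odd or divisible by $4$. Then for some real polynomial
$P$ of degree $d$, equation $(\ref{DE})$ has a solution with infinitely
many zeros, all of them real.}
\vspace{.1in}

\noindent
{\bf Theorem 2} {\em Suppose that a solution of $(\ref{DE})$ has at most
finitely many non-real zeros, and let $Z$ be the set of its real zeros.
\newline
(a) If $d$ is even, then $Z$ is finite or unbounded in both directions.
\newline
(b) If $d$ is odd, then $Z$ is an infinite subset of a ray.}
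\vspace{.1in}

In \cite{EM}, the prescribed number of zeros in Theorem 1(a) and the
alternative in Theorem 2(a) are stated for $d$ divisible by $4$.
The main difficulty is Theorem 1(b). Theorem 2 follows from classical
arguments, which we include for completeness.

The proof in \cite{EM} builds Riemann surfaces from symmetric Speiser
graphs. It then obtains equation (\ref{DE}) from the Uniformization Theorem
and R.~Nevanlinna's theorem on surfaces with finitely many logarithmic
singularities. Our proof uses none of these tools, and no asymptotic
integration or spectral theory. Besides basic facts on analytic functions
and linear differential equations, it needs two textbook results.
\vspace{.1in}

\noindent
{\bf Theorem A} (Poincar\'e--Miranda, see \cite{V})
{\em Let $\Phi_1,\ldots,\Phi_n$ be real continuous functions on a box
$\{a_k\leq g_k\leq b_k,\ 1\leq k\leq n\}$. If each $\Phi_k$ is non-negative
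on the face $g_k=a_k$ and non-positive on the face $g_k=b_k$, then these
functions have a common zero.}
\vspace{.1in}

\noindent
{\bf Theorem B} (Sturm, see \cite[Ch.~XI]{Ha})
{\em Let $P$ and a solution $w$ of $(\ref{DE})$ be real on an interval $I$,
and let $K>0$.
\newline
(i) If $P\leq 0$ on $I$, then $w$ has at most one zero in $I$.
\newline
(ii) If $P\leq K^2$ on $I$, then the zeros of $w$ in $I$ are at least
$\pi/K$ apart.
\newline
(iii) If $P\geq K^2$ on $I$, then $w$ has a zero in every closed
subinterval of length $\pi/K$.}
\vspace{.1in}

Several of the ideas below are borrowed. The translation of a differential
equation into algebraic equations for the zeros of a solution is due to
Stieltjes \cite{St}; for such systems with a prescribed polynomial source
see \cite{MS}. The representation of a logarithmic derivative as a
polynomial times a function whose imaginary part has constant sign in the
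upper half-plane comes from Levin and Ostrovskii \cite{LO}. Lowering the
degree of $P$ by letting its leading coefficient tend to zero is used in
\cite{EG} for degrees $3$ and $4$. The model for our limit is the classical
passage from Hermite functions to the Airy function \cite[\S 8.22]{Sz}.
A similar passage, from elementary eigenfunctions of quartic oscillators to
the cubic oscillator, was also noticed by Eremenko and Gabrielov.

We construct solutions with finitely many zeros whose logarithmic
derivatives vanish to a prescribed order at the origin, and let the number
of zeros tend to infinity. With this normalization, the first equation of
the Stieltjes system gives compactness, and a weighted sum of all its
equations bounds the degree of the limit from below.

\section{A class of elementary functions}

Fix an integer $m\geq 1$ and $s\in\{1,2\}$, and put
$$\alpha=1-\frac1s,\qquad \beta=m+\frac\alpha2\geq 1,\qquad D=s(2m+1)-2.$$
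Thus $D=2m-1$ when $s=1$, and $D=4m$ when $s=2$. In both cases $D+s$ is even.

Given $c>0$ and $0<x_1<\ldots<x_n$, where $n\geq 1$, define
\begin{equation}\label{y}
y(t)=t^m\left(\sum_{j=1}^n\frac{x_j^{-m}}{t-x_j}-c\right).
\end{equation}
All residues of $y$ equal $1$, so $y=q'+\sum 1/(t-x_j)$ for a real
polynomial $q$ with $q(0)=0$. We set
\begin{equation}\label{w}
u(t)=e^{q(t)}\prod_{j=1}^n\left(1-\frac{t}{x_j}\right),\qquad w(z)=u(z^s).
\end{equation}
Then $u'/u=y$. The function $w$ is real and entire, $w(0)=1$, $w'(0)=0$,
and $w$ has exactly $sn$ zeros. They are the real numbers $x_j$ if $s=1$,
and $\pm\sqrt{x_j}$ if $s=2$.

Our {\em Stieltjes system} is
\begin{equation}\label{S}
\beta x_i^{-m-1}+\sum_{j\neq i}\frac{x_j^{-m}}{x_i-x_j}-c=0,
\qquad 1\leq i\leq n.
\end{equation}
Multiply the $i$-th equation by $x_i^{-m}$ and add over $i\geq k$.
The terms $(x_ix_j)^{-m}/(x_i-x_j)$ with $i,j\geq k$ cancel in pairs,
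and we get
\begin{equation}\label{Phi}
\Phi_k:=\sum_{i\geq k}x_i^{-m}
\left(\beta x_i^{-m-1}+\sum_{j<k}\frac{x_j^{-m}}{x_i-x_j}-c\right)=0,
\qquad 1\leq k\leq n.
\end{equation}
Taking successive differences shows that (\ref{Phi}) is equivalent
to (\ref{S}).
\vspace{.1in}

\noindent
{\bf Proposition 1} {\em If $(\ref{S})$ holds, then the function $w$ in
$(\ref{w})$ satisfies $(\ref{DE})$ with a real polynomial
\begin{equation}\label{P}
P(z)=-s^2c^2z^{D+s}+bz^D+\ldots,\qquad
b=2s^2\beta\sum_{j=1}^nx_j^{-2m-1},
\end{equation}
where the dots stand for terms of degree less than $D$.}
\vspace{.1in}

{\em Proof}. By the chain rule, (\ref{DE}) holds with
\begin{equation}\label{R}
P(z)=s^2z^{2s-2}R(z^s),\qquad
R(t)=-y'(t)-y(t)^2-\frac{\alpha y(t)}{t}.
\end{equation}
The real rational function $R$ is regular at $0$, because $y(0)=0$.
Near $x_i$, the term with $j=i$ contributes
$1/(t-x_i)+m/x_i+O(t-x_i)$ to $y$. By (\ref{S}), the other terms of
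(\ref{y}) contribute $-\beta/x_i+O(t-x_i)$. Hence
$$y(t)=\frac{1}{t-x_i}-\frac{\alpha}{2x_i}+O(t-x_i).$$
So in $R$ the double poles of $y'$ and $y^2$ cancel, and so do the residues
$-\alpha/x_i$ of $y^2$ and $\alpha/x_i$ of $\alpha y/t$.
Therefore $R$ is a polynomial.

At infinity, $y(t)=-ct^m+\sigma t^{m-1}+O(t^{m-2})$ with
$\sigma=\sum x_j^{-m}$. As $m\geq 1$, this gives
$$R(t)=-c^2t^{2m}+2c\sigma t^{2m-1}+O(t^{2m-2}).$$
The equation $\Phi_1=0$ says that $c\sigma=\beta\sum x_j^{-2m-1}$,
and (\ref{P}) follows.

\section{Solutions of the Stieltjes system}

\noindent
{\bf Proposition 2} {\em For every $n\geq 1$, system $(\ref{S})$ has
a solution with $c>0$ and $1=x_1<\ldots<x_n$.}
\vspace{.1in}

{\em Proof}. The system is preserved by the substitution
$x_j\mapsto\lambda x_j$, $c\mapsto\lambda^{-m-1}c$ with $\lambda>0$, so the
condition $x_1=1$ can be achieved afterwards. We solve (\ref{Phi}) with
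$c=1/n$, taking as unknowns the gaps $g_1=x_1$ and $g_k=x_k-x_{k-1}$,
$k\geq 2$. Put $M=n(n+\beta)$ and consider the box
$$1\leq g_1\leq M,\qquad (nM)^{-2m}\leq g_k\leq M\quad(2\leq k\leq n).$$
On this box $1\leq x_1<\ldots<x_n\leq nM$, and the $\Phi_k$ are continuous.

On the face $g_k=M$ we have $x_i\geq M$ for $i\geq k$, and $x_i-x_j\geq M$
for $j<k\leq i$. So each parenthesis in $\Phi_k$ is at most
$(\beta+n)/M-1/n=0$, and $\Phi_k\leq 0$.

On the opposite face, one of the positive terms of $\Phi_k$ is at least $1$.
It is $\beta x_1^{-2m-1}=\beta$ if $k=1$, and $(x_kx_{k-1})^{-m}/g_k$ if
$k\geq 2$. The only negative terms are $-x_i^{-m}/n$, and their sum is at
least $-1$. So $\Phi_k\geq 0$ there, and Theorem A completes the proof.

\section{Limits of elementary solutions}

\noindent
{\bf Proposition 3} {\em There is a real polynomial $P$ of degree $D$, with
positive leading coefficient, for which $(\ref{DE})$ has a real solution
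without non-real zeros.}
\vspace{.1in}

{\em Proof}. For each $n$ take a solution of (\ref{S}) from Proposition 2,
and denote the corresponding objects of Section 2 by
$c_n,b_n,y_n,R_n,P_n,w_n$. As $x_1=1$, formula (\ref{P}) gives $b_n\geq 2$,
and the first equation of (\ref{S}) reads
$$c_n+\sum_{j=2}^n\frac{x_j^{-m}}{x_j-1}=\beta.$$
All terms here are positive, so $c_n+\sum_{j=1}^n x_j^{-m-1}\leq\beta+1$.
For $|t|\leq 1/2$ we have $|t-x_j|\geq x_j/2$, and (\ref{y}) yields
$$|y_n(t)|\leq\beta+1,\qquad |t|\leq 1/2.$$
By (\ref{R}) and Cauchy's estimate, the $R_n$ are uniformly bounded on the
circle $|t|=1/4$. They are polynomials of fixed degree, so their
coefficients are bounded.

Passing to a subsequence, we may assume that $c_n\to c\geq 0$,
$b_n\to b\geq 2$, and that $P_n$ converges coefficientwise to a real
polynomial
$$P(z)=-s^2c^2z^{D+s}+bz^D+\ldots.$$
By continuous dependence of solutions on parameters, $w_n$ converges locally
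uniformly in $\C$ to the solution $w$ of (\ref{DE}) with $w(0)=1$,
$w'(0)=0$. This solution is real, and by Hurwitz's theorem it has no
non-real zeros.

It remains to show that $c=0$. Suppose that $c>0$. Since $D+s$ is even,
there are $r,K>0$ such that for all large $n$ in our subsequence,
$P_n\leq 0$ on $(-\infty,-r]$ and on $[r,\infty)$, and $P_n\leq K^2$ on
$[-r,r]$. By Theorem B(i),(ii), $w_n$ has at most $3+2rK/\pi$ real zeros.
But it has $sn$ of them, which is a contradiction for large $n$.
\vspace{.1in}

{\em Proof of Theorem 2}. Let $w$ be the solution in question, and suppose
first that $Z$ is infinite. If $\xi<\eta$ are consecutive points of $Z$,
integration by parts gives
$$\int_\xi^\eta P|w|^2\,dx=\int_\xi^\eta|w'|^2\,dx.$$
So the polynomial $\Im P(x)$ of the real variable $x$ has a zero in each of
infinitely many disjoint intervals. Hence $P$ is real, a fact due to
Gundersen \cite{G2}. Dividing $w$ by $w'(\xi)$, we may assume that $w$ is
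real too. By Theorem B(i),(iii), $Z$ accumulates at an end of the real line
if and only if $P$ is positive near that end. The signs of $P$ at the two
ends agree for even $d$ and differ for odd $d$. This proves (a), and shows
that $Z$ lies on a ray in case (b).

Now suppose that $Z$ is finite; we have to show that $d$ is even.
Gronwall's inequality along rays from the origin gives
$|w(z)|\leq C\exp(C|z|^{d+1})$. By Hadamard's factorization theorem,
$w=pe^q$ with polynomials $p$ and $q$. Then
$$-P=(q')^2+q''+2q'\frac{p'}{p}+\frac{p''}{p}.$$
If $q'\equiv 0$, the right side tends to zero at infinity, which is
impossible since $P\not\equiv 0$. So $-P\sim(q')^2$ at infinity, and
$d=2\deg q'$.
\vspace{.1in}

{\em Proof of Theorem 1}. (a) Write $d=2m$. For $n=0$ take
$w=\exp(z^{m+1})$. For $n\geq 1$, Propositions 1 and 2 with $s=1$ give
a polynomial of degree $D+1=d$ and a solution whose zeros are exactly
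$x_1,\ldots,x_n$.

(b) For $d=0$ take $w=\sin z$. Otherwise $d=2m-1$ or $d=4m$ with $m\geq 1$,
and we apply Proposition 3 with $s=1$ or $s=2$, respectively. All zeros of
the resulting solution are real. There are infinitely many of them by
Theorem B(iii), because $P(x)\to+\infty$ as $x\to+\infty$.
\vspace{.1in}

{\em Remark}. Rossi and Wang \cite{RW} proved that if a solution of
(\ref{DE}) has infinitely many zeros, all real, then $P$ has fewer than
$1+d/2$ real zeros, counted with multiplicity; see also
\cite[Update 2.71]{HL}. Our examples are extremal for this bound. Indeed,
(\ref{y}) and (\ref{R}) show that $t^{m-1}$ divides each $R_n$. So the
limit $P$ is divisible by $z^{m-1}$ when $d=2m-1$, and by $z^{2m}$ when
$d=4m$. The number of real zeros of a real polynomial has the parity of its
degree. Hence for our $P$ this number is the largest integer below $1+d/2$
which has the parity of $d$.

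\end{document}
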